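\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}

\title[An elementary weight for damped waves]{A short proof of decay estimates for the wave equation with space-dependent damping and absorbing nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wakasugi's decay theorem for the wave equation with space-dependent damping, absorbing nonlinearity and polynomially decaying data, in $\R^n$ or an exterior domain. Both parts of the theorem follow from one energy inequality with an elementary weight. The proof needs no special functions, no Poisson equation and no finite propagation property. It also removes one logarithmic factor from each of the two borderline estimates.
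\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of
\begin{equation}\label{dw}
\left\{\begin{array}{ll}
u_{tt}-\Delta u+a(x)u_t+|u|^{p-1}u=0, & t>0,\ x\in\Omega,\\
u(t,x)=0, & t>0,\ x\in\partial\Omega,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\Omega.
\end{array}\right.
\end{equation}
The set $\Omega$ is either $\R^n$, $n\ge1$, or an exterior domain in $\R^n$, $n\ge2$, with $C^2$-boundary. We write $\jx=(1+|x|^2)^{1/2}$. Our standing assumptions are
\begin{equation}\label{ass:a}
a\in C(\R^n),\qquad a_0\jx^{-\alpha}\le a(x)\le a_1\jx^{-\alpha}
\end{equation}
for some $\alpha\in[0,1)$ and $a_0,a_1>0$, and
\begin{equation}\label{ass:p}
1<p<\infty\quad(n=1,2),\qquad 1<p\le\frac{n}{n-2}\quad(n\ge3).
\end{equation}
The energy density and the energy are
\[
e[u]=\frac12\bigl(u_t^2+|\nabla u|^2\bigr)+\frac{|u|^{p+1}}{p+1},
\qquad E[u](t)=\int_\Omega e[u](t,x)\,dx,
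\]
and the quantity to be estimated is
\[
F(t)=(1+t)E[u](t)+\int_\Omega a(x)u(t,x)^2\,dx.
\]

We first recall the earlier results. For the linear equation with $a\equiv1$, Matsumura \cite{Ma76} found that solutions decay at the rates of the heat equation. For radial damping that behaves like $|x|^{-\alpha}$ and compactly supported data, Todorova and Yordanov \cite{ToYo09} obtained every decay exponent below
\[
\gamma=\frac{n-\alpha}{2-\alpha}.
\]
Their weight is of Gaussian type and is built from a solution of $\Delta A=a$. Sobajima and Wakasugi \cite{SoWa17} treated nonradial damping by solving this equation approximately. A Gaussian weight grows too fast for polynomially decaying data. For such data, the same authors \cite{SoWa19,SoWa21} constructed weights from solutions and supersolutions of $av_t=\Delta v$ given by Kummer's confluent hypergeometric functions. These functions are also used in \cite{So19,So21,SoWa22}.

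The absorbing problem with $a\equiv1$ was studied by Kawashima, Nakao and Ono \cite{KaNaOn95}, Nishihara and Zhao \cite{NiZh06}, and Ikehata, Nishihara and Zhao \cite{IkNiZh06}. For space-dependent damping and compactly supported data in $\R^n$, Nishihara \cite{Ni10} proved $F(t)\le C(1+t)^{-\lambda_*}\ell(t)$, where
\begin{gather*}
\lambda_*=\min\{\lambda_1,\lambda_2\},\qquad
\lambda_1=\frac{2}{p-1},\qquad
\lambda_2=\frac{4}{2-\alpha}\Bigl(\frac1{p-1}-\frac{n-\alpha}{4}\Bigr),\\
\ell(t)=\begin{cases}\log(2+t)&(p=p_{subc}),\\ 1&(p\ne p_{subc}),\end{cases}
\qquad p_{subc}=1+\frac{2\alpha}{n-\alpha}.
\end{gather*}
Note that $\lambda_1-\lambda_2$ has the sign of $p-p_{subc}$. Wakasugi \cite[Theorem 1.4]{Wa22} obtained both this rate and the linear rates for polynomially decaying data, in exterior domains as well. That is the theorem we reprove, and we know of no other proof of it in full generality. More recently, Fujiwara and Georgiev \cite{FuGe25} derived pointwise bounds by a comparison argument, in the case $n=1$, $a\equiv1$, for a class of small nonnegative solutions.

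We work with the same class of solutions as \cite{Wa22}.

\begin{definition}
Let $U(t)$ be the $C_0$-semigroup on $\mathcal H=H_0^1(\Omega)\times L^2(\Omega)$ with generator $\mathcal A(v_0,v_1)=(v_1,\Delta v_0-av_1)$ and domain $D(\mathcal A)=(H^2\cap H_0^1)(\Omega)\times H_0^1(\Omega)$. A global mild solution of \eqref{dw} is a function $u\in C([0,\infty);H_0^1(\Omega))\cap C^1([0,\infty);L^2(\Omega))$ such that
\[
(u,u_t)(t)=U(t)(u_0,u_1)+\int_0^tU(t-s)\bigl(0,-|u|^{p-1}u(s)\bigr)\,ds\qquad(t\ge0).
\]
\end{definition}

It is classical that each $(u_0,u_1)\in\mathcal H$ gives exactly one such solution; see \cite{CaHa} or \cite[Appendix A]{Wa22}. Our argument uses only the definition.

\begin{theorem}\label{thm}
Assume \eqref{ass:a} and \eqref{ass:p}, and let $\lambda\ge0$. Let $u$ be the global mild solution of \eqref{dw} with data $(u_0,u_1)\in\mathcal H$ such that
\[
I_0:=\int_\Omega\Bigl[\bigl(u_1^2+|\nabla u_0|^2+|u_0|^{p+1}\bigr)\jx^{\alpha}
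+u_0^2\jx^{-\alpha}\Bigr]\jx^{\lambda(2-\alpha)}\,dx<\infty.
\]
Then the following estimates hold for all $t\ge0$, with $C=C(n,a,p,\lambda)$.
\begin{itemize}
\item[(i)] If $\lambda<\gamma$ and the limit
\begin{equation}\label{ass:lim}
a_\infty=\lim_{|x|\to\infty}|x|^\alpha a(x)>0
\end{equation}
exists, then
\[
F(t)\le CI_0(1+t)^{-\lambda}.
\]
\item[(ii)] Without any further assumption,
\[
F(t)\le CI_0(1+t)^{-\lambda}+C(1+t)^{-\lambda_*}\ell(t).
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains all of \cite[Theorem 1.4]{Wa22}. A positive continuous function with \eqref{ass:lim} satisfies \eqref{ass:a}, so the two parts {\rm(i)} coincide. Our part {\rm(ii)} implies
\[
F(t)\le C(I_0+1)\begin{cases}
(1+t)^{-\lambda}&(\lambda<\lambda_*),\\
(1+t)^{-\lambda_*}\ell(t)&(\lambda\ge\lambda_*).
\end{cases}
\]
Part {\rm(ii)} in \cite{Wa22} lists six cases. The first is the bound above for $\lambda<\lambda_*$. The last three are the bound above for $\lambda>\lambda_*$, with $p>p_{subc}$, $p=p_{subc}$ and $p<p_{subc}$. In the other two, $\lambda=\lambda_*$, and the bound stated there is the one above multiplied by $\log(2+t)$.
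\end{remark}

The proof starts from an elementary substitute for Kummer's functions. For an explicit function $A$ comparable to $\jx^{2-\alpha}$, we consider
\[
e^{\psi}=\Theta^k e^{A/\Theta},\qquad \Theta=t_0+t+\ep A(x).
\]
For $\ep=0$ this is a Gaussian weight. For $\ep>0$ the exponent $A/\Theta$ is bounded, so the weight grows polynomially. A direct computation shows that $e^{-\psi}$ is still a strict supersolution of $av_t=\Delta v$ when \eqref{ass:lim} holds, $k<\gamma$ and $\ep$ is small. To estimate $F(T)$, we level off $e^\psi$ at the height $(1+T)^k$. This keeps the supersolution property and makes the weight bounded. We may then choose $k$ larger than $\lambda$, which reduces (ii) to a single spatial integral. Finally, one energy functional replaces the three that are estimated successively in each half of the proof in \cite{Wa22}.

Several ingredients are borrowed. The conditions imposed on $A$ are one-sided versions of those in \cite{ToYo09,SoWa17}. The use of the reciprocal of a supersolution as a weight, together with the identity \eqref{square} below, is found in \cite{SoWa19,SoWa21}. In (ii), the $L^2$ error term is absorbed by the nonlinearity as in \cite{IkNiZh06,Wa22}. Replacing a function $f$ by $f/(1+\ep f)$ is a familiar device in exponential decay estimates of Agmon type \cite{Ag82}. What we add is the choice of weights and the resulting common proof of (i) and (ii).

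Section 2 constructs the weights. Section 3 proves the energy inequality and part (i), and Section 4 deduces part (ii). The Appendix checks that the usual multiplier identities hold for mild solutions.

The letters $c,C$ denote positive constants that may depend on $n,a,p,\lambda$ and on the parameters $k,\mu$ below. They never depend on $t$, $x$, $T$ or the solution. They are also independent of $t_0$ and of the large parameter $K$, unless we write $c_K,C_K$. We abbreviate $\int_0^T\!\int_\Omega\cdots\,dx\,dt$ by $\iint\cdots$.

\section{Preliminaries}

Fix $k\ge0$ and a number $\mu$ such that
\begin{equation}\label{mu}
\text{either}\quad\mu=0,\qquad\text{or}\quad 0<\mu<\gamma\ \text{ and \eqref{ass:lim} holds}.
\end{equation}

\begin{lemma}\label{lem:A}
There are $c_0>0$, $L,M\ge0$ and $\theta\in(0,1)$ such that the function
\[
A(x)=c_0\jx^{2-\alpha}+L\jx+M
\]
satisfies $\Delta A\ge\mu a$ and $|\nabla A|^2\le\theta aA$ on $\R^n$.
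\end{lemma}

\begin{proof}
For $1\le s\le2$, the function
\[
\Delta\jx^s=s(n+s-2)\jx^{s-2}+s(2-s)\jx^{s-4}
\]
is positive and bounded. If $\mu=0$, take $c_0=a_0/8$, $L=M=0$ and $\theta=1/2$.

Otherwise choose $\mu/\gamma<\theta_0<\theta<1$ and put $c_0=\theta_0a_\infty/(2-\alpha)^2$. As $|x|\to\infty$, we have $c_0\Delta\jx^{2-\alpha}/a\to\theta_0\gamma>\mu$. So the first inequality holds outside a ball, for all $L\ge0$. Since $\Delta\jx>0$, we can fix $L$ so large that it also holds inside. Next, as $2-\alpha>1$, we have $|\nabla A|^2/(aA)\to\theta_0<\theta$ when $M=0$. So the second inequality holds outside a ball, for all $M\ge0$. It holds inside when $M$ is large.
\end{proof}

Observe that $c\jx^{2-\alpha}\le A\le C\jx^{2-\alpha}$. The next lemma is the key step.

\begin{lemma}\label{lem:psi}
There is $\ep\in(0,1)$ such that, for every $t_0\ge1$, the functions
\[
\Theta=t_0+t+\ep A,\qquad \psi=k\log\Theta+\frac A\Theta
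\]
satisfy, on $[0,\infty)\times\R^n$,
\begin{gather}
\Delta\psi-|\nabla\psi|^2-a\psi_t\ge(\mu-k)\frac a\Theta,\label{psi1}\\
|\psi_t|\le\frac C\Theta,\qquad|\nabla\psi|^2\le\frac{Ca}\Theta,\qquad|\Delta\psi|\le C.\label{psi2}
\end{gather}
\end{lemma}

\begin{proof}
Put $z=A/\Theta\in(0,1/\ep)$ and $b=1+\ep k-\ep z\in(0,1+\ep k)$. Then
\[
\psi_t=\frac{k-z}{\Theta},\qquad
\nabla\psi=\frac{b\nabla A}{\Theta},\qquad
\Delta\psi=\frac{b\Delta A}{\Theta}-\ep(2b-\ep k)\frac{|\nabla A|^2}{\Theta^2}.
\]
Lemma \ref{lem:A} gives $\Delta A\ge\mu a$ and $|\nabla A|^2/\Theta\le\theta az$. Hence
\begin{align*}
\frac\Theta a\bigl(\Delta\psi-|\nabla\psi|^2-a\psi_t\bigr)
&\ge\mu b-\theta zb(b+2\ep)-k+z\\
&\ge\mu-k+z\bigl[1-\ep\mu-\theta(1+\ep k)(1+\ep k+2\ep)\bigr].
\end{align*}
The bracket tends to $1-\theta>0$ as $\ep\to0$. We fix $\ep$ so that it is positive, and \eqref{psi1} follows. Since $z$, $b$ and $\Delta A$ are bounded, the same formulas give \eqref{psi2}.
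\end{proof}

\begin{definition}\label{def:w}
Let $\kappa=\alpha/(2-\alpha)\in[0,1)$. Given $T>0$ and $K\ge1$, take $t_0=K^{2/(1-\kappa)}$ and define
\[
w=\frac{e^\psi}{e^\psi+(1+T)^k},\qquad
\rho=\Bigl(\frac tK+K\Theta^\kappa\Bigr)w.
\]
We also put
\[
m=w(1-w)\frac a\Theta,\qquad W=\Delta w-\frac{2|\nabla w|^2}{w}-aw_t.
\]
\end{definition}

Clearly $0<w<1$. From $\Theta^k\le e^\psi\le e^{1/\ep}\Theta^k$ and $\Theta(T,x)\ge1+T$ we read off
\begin{equation}\label{size}
w\le C\min\Bigl\{1,\frac{\Theta}{1+T}\Bigr\}^k,\qquad
w(T,x)\ge\frac12,\qquad \rho(T,x)\ge\frac{1+T}{2K}.
\end{equation}

\begin{lemma}\label{lem:w}
On $[0,\infty)\times\R^n$ we have
\begin{gather}
W\ge(\mu-k)m,\qquad w_t^2+|\nabla w|^2\le Cwm,\label{w}\\
w\le\frac CK\,a\rho,\qquad|\rho_t|\le\frac CK\,w,\qquad|\nabla\rho|^2\le\frac CK\,a\rho w.\label{rho}
\end{gather}
\end{lemma}

\begin{proof}
First, $a\Theta\ge a\Theta^\kappa\ge a(\ep A)^\kappa\ge c$ by \eqref{ass:a}. This gives the first bound in \eqref{rho}, and also $\psi_t^2\le Ca/\Theta$. Differentiating $w$, we find
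\[
(w_t,\nabla w)=w(1-w)(\psi_t,\nabla\psi),\qquad
\Delta w=w(1-w)\bigl(\Delta\psi+(1-2w)|\nabla\psi|^2\bigr).
\]
Thus $W=w(1-w)(\Delta\psi-|\nabla\psi|^2-a\psi_t)$, and \eqref{w} follows from Lemma \ref{lem:psi}.

Write $\rho=hw$ with $h=t/K+K\Theta^\kappa$. The choice of $t_0$ ensures $\Theta^{1-\kappa}\ge K^2$, so $h\le2\Theta/K$ and $0<h_t\le2/K$. Moreover, $|\nabla h|\le h|\nabla\Theta|/\Theta$ and $|\nabla\Theta|^2\le\ep^2aA\le a\Theta$. By \eqref{psi2},
\[
|\rho_t|\le\Bigl(h_t+\frac{Ch}\Theta\Bigr)w\le\frac CK\,w,\qquad
|\nabla\rho|^2\le\frac{Ca}{\Theta}\,\rho^2\le\frac CK\,a\rho w.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}: first part}

We begin with the inequality from which both parts will follow.

\begin{proposition}\label{prop}
Let $u$ and $\lambda$ be as in Theorem \ref{thm}. Let $k\ge\lambda$, let $\mu$ satisfy \eqref{mu}, and let $\delta\in(0,1/2]$. There is $K\ge1$, independent of $u$, such that for every $T>0$,
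\begin{equation}\label{main}
c_KF(T)+\frac12\iint w|u|^{p+1}+\Bigl(\frac{\mu-k}2-\delta\Bigr)\iint mu^2
\le C_KI_0(1+T)^{-\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
N(t)=\int_\Omega\Bigl(\rho\,e[u]+\frac12awu^2\Bigr)dx,\qquad
\mathcal E(t)=N(t)+\int_\Omega wuu_t\,dx.
\]
At $t=0$ we have $\Theta\le C_K\jx^{2-\alpha}$, and hence $\rho\le C_K\jx^\alpha w$. Since $k\ge\lambda$, \eqref{size} also gives $w(0,x)\le C_K(1+T)^{-\lambda}\jx^{\lambda(2-\alpha)}$. These bounds and the lower bounds in \eqref{size} show that
\begin{equation}\label{ends}
N(0)\le C_KI_0(1+T)^{-\lambda},\qquad N(T)\ge c_KF(T).
\end{equation}

Multiplying the equation by $\rho u_t$ and by $wu$, we obtain
\begin{align}
\Bigl[\int_\Omega\rho\,e[u]\,dx\Bigr]_0^T
&=\iint\bigl(\rho_te[u]-u_t\nabla u\cdot\nabla\rho-a\rho u_t^2\bigr),\label{id1}\\
\Bigl[\int_\Omega w\Bigl(uu_t+\frac a2u^2\Bigr)dx\Bigr]_0^T
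&=\iint\Bigl(wu_t^2+w_tuu_t+\frac a2w_tu^2\Bigr)\label{id2}\\
&\quad-\iint\bigl(\nabla u\cdot\nabla(wu)+w|u|^{p+1}\bigr).\notag
\end{align}
These identities hold for mild solutions, with all terms finite; see the Appendix. Completing the square and integrating $u\nabla u\cdot\nabla w$ by parts, we have
\begin{equation}\label{square}
\begin{aligned}
\int_\Omega\nabla u\cdot\nabla(wu)\,dx
&=\int_\Omega\Bigl(\frac{|\nabla(wu)|^2}{w}-u\nabla u\cdot\nabla w-\frac{|\nabla w|^2}{w}u^2\Bigr)dx\\
&=\int_\Omega\Bigl(\frac{|\nabla(wu)|^2}{w}+\frac12(W+aw_t)u^2\Bigr)dx.
\end{aligned}
\end{equation}
There is no boundary term because $u(t)\in H_0^1(\Omega)$. The sum of \eqref{id1} and \eqref{id2} is therefore
\begin{equation}\label{id}
\mathcal E(T)+\iint\Bigl(D+\frac12Wu^2\Bigr)=\mathcal E(0)+\iint R,
\end{equation}
where
\begin{align*}
D&=a\rho u_t^2+\frac{|\nabla(wu)|^2}{w}+w|u|^{p+1},\\
R&=\rho_te[u]+wu_t^2-u_t\nabla u\cdot\nabla\rho+w_tuu_t.
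\end{align*}

We claim that $R$ is small compared with $G=D+mu^2$. By Lemma \ref{lem:w},
\[
wu_t^2\le\frac CK\,G,\qquad
w|\nabla u|^2\le\frac{2|\nabla(wu)|^2+2|\nabla w|^2u^2}{w}\le CG.
\]
In particular $w\,e[u]\le CG$. Using the same lemma again, we get
\begin{align*}
|R|&\le\frac CK\,w\,e[u]+wu_t^2
+\frac{C}{\sqrt K}(a\rho u_t^2)^{1/2}(w|\nabla u|^2)^{1/2}
+C(wu_t^2)^{1/2}(mu^2)^{1/2}\\
&\le\frac{C}{\sqrt K}\,G.
\end{align*}
Similarly,
\[
|wuu_t|\le\frac14awu^2+\frac wa\,u_t^2\le\frac14awu^2+\frac CK\,\rho\,e[u].
\]
The constants here do not depend on $K$ or $T$. We can thus fix $K$, independently of $T$, so that $|R|\le\delta G$ and $\frac12N\le\mathcal E\le\frac32N$. Since $W\ge(\mu-k)m$, the identity \eqref{id} yields
\[
\frac12N(T)+(1-\delta)\iint D+\Bigl(\frac{\mu-k}2-\delta\Bigr)\iint mu^2\le\frac32N(0).
\]
Now \eqref{main} follows from \eqref{ends} and $D\ge w|u|^{p+1}$.
\end{proof}

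\begin{proof}[Proof of Theorem \ref{thm} (i)]
Apply Proposition \ref{prop} with $k=\lambda$, $\mu=(\lambda+\gamma)/2$ and $\delta=\frac12\min\{1,\mu-\lambda\}$. Every term on the left of \eqref{main} is nonnegative, so $F(T)\le CI_0(1+T)^{-\lambda}$ for all $T>0$. The bound $F(0)\le CI_0$ is immediate.
\end{proof}

\section{Proof of Theorem \ref{thm}: second part}

Put $q=(p+1)/(p-1)$. Then $2q>n$. Indeed, $q>1$ always, and \eqref{ass:p} gives $q\ge n-1$ when $n\ge3$. We also note that
\begin{equation}\label{exp}
\lambda_1=q-1,\qquad\lambda_2=q-1-\frac{n-\alpha q}{2-\alpha},
\end{equation}
and that $n-\alpha q$ has the sign of $p-p_{subc}$.

\begin{proof}[Proof of Theorem \ref{thm} (ii)]
Apply Proposition \ref{prop} with $k=\max\{\lambda,q\}$, $\mu=0$ and $\delta=1/2$. Since $m\le wa/\Theta$, we obtain
\[
F(T)\le CI_0(1+T)^{-\lambda}+C\iint w\bigl(Bu^2-|u|^{p+1}\bigr),
\qquad B=(k+1)\frac a\Theta.
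\]
The expression $Bu^2-|u|^{p+1}$ is positive only where $|u|^{p-1}<B$, so it never exceeds $B^q$. It remains to estimate $\iint wa^q\Theta^{-q}$.

As $k\ge q$, \eqref{size} gives
\[
w\Theta^{-q}\le C\min\bigl\{(1+T)^{-q},\ \jx^{-(2-\alpha)q}\bigr\},
\]
a bound that does not depend on $t$. Splitting space at the radius $r=(1+T)^{1/(2-\alpha)}$, we find
\[
\iint wa^q\Theta^{-q}
\le CT\Bigl((1+T)^{-q}\int_{|x|\le r}\jx^{-\alpha q}\,dx+\int_{|x|>r}|x|^{-2q}\,dx\Bigr).
\]
Because $2q>n$, the last integral equals $Cr^{n-2q}=C(1+T)^{-q}r^{n-\alpha q}$. Hence
\[
\iint wa^q\Theta^{-q}\le C(1+T)^{1-q}
\begin{cases}
1&(n<\alpha q),\\
\log(2+T)&(n=\alpha q),\\
r^{n-\alpha q}&(n>\alpha q).
\end{cases}
\]
By \eqref{exp}, the right-hand side is $C(1+T)^{-\lambda_*}\ell(T)$. This proves (ii) for $T>0$, and the case $T=0$ is again immediate.
\end{proof}

\appendix
\section{The multiplier identities for mild solutions}

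We justify \eqref{id1} and \eqref{id2} by a routine density argument, with $T$ and $K$ fixed. On $[0,T]\times\R^n$ the functions $w$ and $\rho$ are smooth, and $w$ and $a\rho$ are bounded. By Lemmas \ref{lem:psi} and \ref{lem:w}, the functions $w_t$, $\nabla w$, $\Delta w$, $|\nabla w|^2/w$, $\rho_t$ and $\nabla\rho$ are bounded there as well.

We use one textbook fact \cite[Section 4.1]{CaHa}: for data in $D(\mathcal A)$ and a source in $C^1([0,T];\mathcal H)$, Duhamel's formula gives a solution of the linear inhomogeneous equation in $C([0,T];D(\mathcal A))\cap C^1([0,T];\mathcal H)$.

By \eqref{ass:p}, $H_0^1(\Omega)$ embeds in $L^{2p}(\Omega)$, so $f=-|u|^{p-1}u$ belongs to $C([0,T];L^2)$. Approximate $f$ in this space by $f_j\in C^1([0,T];L^2)$, and approximate $(u_0,u_1)$ in $\mathcal H$ by elements of $D(\mathcal A)$. Let $v_j$ be the corresponding solutions of
\[
\partial_t^2v_j-\Delta v_j+a\,\partial_tv_j=f_j.
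\]
By Duhamel's formula, $(v_j,\partial_tv_j)\to(u,u_t)$ in $C([0,T];\mathcal H)$. Multiplying the equation by $wv_j$, integrating by parts and letting $j\to\infty$ gives \eqref{id2}.

Next let $\eta>0$ and $\sigma=\rho/(1+\eta\rho)$. This function and its first derivatives are bounded. In the same way, the multiplier $\sigma\,\partial_tv_j$ gives
\[
\Bigl[\int_\Omega\frac\sigma2\bigl(u_t^2+|\nabla u|^2\bigr)dx\Bigr]_0^T
=\iint\Bigl(\frac{\sigma_t}2\bigl(u_t^2+|\nabla u|^2\bigr)-u_t\nabla u\cdot\nabla\sigma-a\sigma u_t^2+\sigma fu_t\Bigr).
\]
Since $u\in C([0,T];L^{2p})\cap C^1([0,T];L^2)$, the function $|u|^{p+1}/(p+1)$ lies in $C^1([0,T];L^1)$ and has derivative $-fu_t$. Consequently,
\[
\int_\Omega(\sigma e[u])(T)\,dx+\iint a\sigma u_t^2
=\int_\Omega(\sigma e[u])(0)\,dx+\iint\bigl(\sigma_te[u]-u_t\nabla u\cdot\nabla\sigma\bigr).
\]
Let $\eta\downarrow0$. Then $\sigma\uparrow\rho$, so monotone convergence applies to the first three integrals. Dominated convergence applies to the last one, because $(\sigma_t,\nabla\sigma)=(1+\eta\rho)^{-2}(\rho_t,\nabla\rho)$. The limit of the right-hand side is finite, since $N(0)<\infty$ by \eqref{ends}. This proves \eqref{id1} and the finiteness of all its terms.

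\end{document}
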